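\documentclass[pre,aps]{revtex4}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Degenerate scaling from the Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bershadskii postulated that finite-size corrections to scaling form a series in $1/\ln(r/\eta)$. He attributed the degenerate law $S_p\sim[\ln(r/\eta)]^{\zeta_p}$ to non-local interactions and left the exponents to be fitted. Here the law and the whole series are proved for the nonlinear two-dimensional Navier-Stokes equations in a random large-scale strain $s$, weakly forced at the dissipation scale $\eta$. For every real $p>0$ the velocity structure function is $A_p[(2\varepsilon_*/s)\ln(r/\eta)]^{p/2}$ times an asymptotic series in $1/\ln(r/\eta)$, with explicit $A_p$ and $\varepsilon_*$. The series terminates for even $p$. The range of $r/\eta$ is exponentially large in a power of the inverse forcing amplitude. For $p>2$ a set of strain histories of vanishing probability is excluded from the average. Extended self-similarity follows, together with its first correction, which imitates anomalous scaling.
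\end{abstract}

\maketitle

\section{Introduction}

Power laws for structure functions fail as the separation $r$ approaches the dissipation scale $\eta$, while extended self-similarity (ESS) persists \cite{ben}. Data in this range are well fitted by powers of $x=\ln(r/\eta)$ \cite{sb}. To account for this, Bershadskii \cite{ber} assumed the expansion
$$
\frac{d\ln S}{dx}=\alpha_0+\frac{\alpha_1}{x}+\frac{\alpha_2}{2x^2}+\dots, \eqno{(1)}
$$
whose first two terms give $S\cong cr^{\alpha_0}x^{\alpha_1}$. On dimensional grounds he linked the degenerate case $\alpha_0=0$ to the non-local regime, in which small eddies are distorted by a large-scale strain. Does (1) follow from the equations of motion, and what are its coefficients?

The non-local regime is understood mainly in the linear approximation. Nazarenko and Laval \cite{nl} found its $k^{-1}$ spectrum. Dubrulle, Laval, Nazarenko and Zaboronski \cite{dlnz} computed the moments of single Fourier amplitudes for a white-in-time strain and concluded that the two-dimensional inverse cascade is not intermittent. They also showed that in three dimensions the linear regime has no stationary cascade, because its energy grows exponentially. Two dimensions are therefore the natural place to test the mechanism. Logarithmic laws are known for passive scalars, both in physical theory \cite{cfkl,bf} and as theorems \cite{bbps,lm,mow}, but these too concern a linear equation. For the nonlinear two-dimensional equations there are perturbative calculations in a steady shear \cite{shear}, and third-order flux laws proved under hypotheses on the dissipation \cite{bcpw}.

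In the present paper (1) is derived, in integrated form and to all orders, for the velocity field of the nonlinear two-dimensional equations. No closure or hypothesis on the solution is used. To our knowledge this is the first such derivation. The strain is taken white in time and the forcing weak. No claim is made about the three-dimensional data fitted in \cite{sb,ber}.

\section{Non-local regime}

Let the total velocity at the point ${\bf y}$ be $\sqrt{s}\,\dot B{\bf y}+{\bf u}$, where
$$
B=\begin{pmatrix}B_1&B_2\\ B_2&-B_1\end{pmatrix}
$$
and $B_1,B_2$ are independent two-sided standard Brownian motions. The first part is a potential flow, so the vorticity $\omega={\rm curl}\,{\bf u}$ obeys exactly
$$
\partial_t\omega+(\sqrt{s}\,\dot B{\bf y}+{\bf u})\cdot\nabla\omega=\nu\nabla^2\omega+f, \eqno{(2)}
$$
in the Stratonovich sense. We measure lengths in $\eta=\sqrt{\nu/s}$ and times in $1/s$.

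As usual for strained turbulence \cite{rog}, ${\bf u}$ has zero mean and is periodic in a cell that deforms with the strain. Let $dW=\circ\, dB\,W$ and $W_0=1$, so that $\det W=1$. The mode with label ${\bm\kappa}\in(2\pi/L)\mathbb Z^2\setminus\{0\}$ has the wave vector ${\bf k}=W_t^{-\top}{\bm\kappa}$, and (2) means
$$
d\hat\omega_\kappa=-\big[\widehat{({\bf u}\cdot\nabla\omega)}_\kappa+k^2\hat\omega_\kappa\big]dt+\frac gL\sqrt{\chi(k)}\,dw_\kappa,\qquad \omega(0)=0. \eqno{(3)}
$$
The $w_\kappa$ are complex Brownian motions with $\langle|w_\kappa|^2\rangle=t$. They are independent of $B$ and of each other, except that $w_{-\kappa}=w_\kappa^*$. For a given strain history, (3) is the Navier-Stokes equation on a fixed torus with a flat metric that is continuous in time. The usual enstrophy estimate gives a unique global smooth solution, and this solution is statistically homogeneous.

The function $\chi\ge0$ is smooth, with compact support in $(0,\infty)$. It is normalized so that $\varrho(dq)=\chi(q)dq/(4\pi q)$ is a probability measure. The energy input rate in a large cell is then $\bar\varepsilon=g^2\nu s^2$, that is, $g=\sqrt{\bar\varepsilon/\nu}/s$. The non-local regime is $g\ll1$.

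Define
$$
J(\theta)=\int\varrho(dq)\int_0^\infty e^{-\theta'-q^2/(\theta+\theta')}d\theta',\qquad
h=J(0)=\int 2qK_1(2q)\,\varrho(dq), \eqno{(4)}
$$
$$
\varepsilon_*=h\bar\varepsilon,\qquad
\mu=\int_0^\infty e^{-\theta}\Big[1-\frac{J(\theta)-h}{h\theta}\Big]^2d\theta>0,\qquad
A_p=\frac{2^{p/2}}{\sqrt\pi}\,\Gamma\Big(\frac{p+1}2\Big), \eqno{(5)}
$$
where $K_1$ is the modified Bessel function. Let $\Delta u=({\bf u}({\bf y}+{\bf r})-{\bf u}({\bf y}))\cdot{\bf r}/r$, the direction of ${\bf r}$ being fixed. We write $\langle\cdot\rangle$ for the full average and $\langle\cdot\rangle_f$ for the average over the forcing at a given strain. Constants $C,c>0$ may depend on $\chi$, on $\Lambda$ below, and on the fixed orders of moments and expansions. They never depend on $g$ or $x$.

\medskip
{\bf Theorem.} {\it Fix $\chi$ and a sufficiently large number $\Lambda$. For small $g$ put $T=g^{-1/16}$ and $L=e^{\Lambda T}$, and take any time $t\in[T/2,T]$. There is a set ${\cal G}$ of strain histories, of probability at least $1-Cg^{1/4}$, with the following property. For every real $p>0$, every integer $n\ge1$ and $1\le x=\ln(r/\eta)\le T/8$, the structure function $S_p=\langle\,|\Delta u|^p\mid{\cal G}\,\rangle$ satisfies
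$$
S_p(r)=A_p\Big(\frac{2\varepsilon_*}{s}\ln\frac r\eta\Big)^{p/2}
\Big[1+\sum_{j=1}^{n-1}\frac{a_{p,j}}{x^j}+O(x^{-n}+g^c)\Big]. \eqno{(6)}
$$
The coefficients depend only on $p$ and $\chi$. The first is
$$
a_{p,1}=\frac p2\,x_0+\frac{\mu}{8}\,p(p-2), \eqno{(7)}
$$
where $x_0$ does not depend on $p$. For even $p$ the series stops at $j=p/2$, and its remainder is $O((\eta/r)^c+g^c)$. For $p\le2$ the same statements hold without conditioning on ${\cal G}$.}
\medskip

In the notation of (1) this gives $\alpha_0=0$, $\alpha_1=p/2$ and $\alpha_2=-2a_{p,1}$. The expansion does not depend on $t$, and it holds up to $r/\eta=\exp(g^{-1/16}/8)$. The constant $x_0$ amounts to a rescaling of $\eta$. If the support of $\chi$ is moved toward $q=0$, then $h\to1$ and $\mu\to1$.

Sections III and IV treat the linear problem. Section V controls the nonlinear term, and Section VI completes the proof. One fact is used throughout. Since $(dB)^2=2\,dt$, It\^o's formula shows that $\ln k$ is a standard Brownian motion with unit drift. Consequently
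$$
k^{-2}\ \hbox{is a martingale for every mode.} \eqno{(8)}
$$
The logarithms of the lengths of the columns of $W$ are Brownian motions of the same kind. Hence the first time $t_0$ at which $\|W\|=e^{3T}$ exceeds $T$ with probability at least $1-Ce^{-cT}$.

\section{Degenerate scaling}

Let ${\bf u}_1$ solve (3) with $g=1$ and without the nonlinear term. At a given strain it is Gaussian, so only the statistics of its variance are needed. This reduction is familiar from passive scalar theory \cite{cfkl,bf}.

A wave vector that equals ${\bf k}$ at time $t$ was $M_\tau{\bf k}$ at time $t-\tau$. Here $M_\tau=W_{t-\tau}^{-\top}W_t^{\top}$ has the same law as $W_\tau$. Solving the linear equation gives
$$
\langle\Delta u_1^2\rangle_f=\frac2{L^2}\sum_{\bf k}\frac{\sin^2\phi}{k^2}\,(1-\cos{\bf k}\cdot{\bf r})\,{\cal N}({\bf k}),\qquad
{\cal N}=\int_0^t\chi(|M_\tau{\bf k}|)\,e^{-2\int_0^\tau|M_{\tau'}{\bf k}|^2d\tau'}d\tau, \eqno{(9)}
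$$
where $\phi$ is the angle between ${\bf k}$ and ${\bf r}$. Suppose $t\le t_0$. Then the summand is supported in $e^{-CT}\le k\le e^{CT}$ and has Lipschitz constant at most $e^{CT}$, while the lattice mesh is at most $e^{CT}/L$. Here $C$ is an absolute constant. For large $\Lambda$ we may therefore replace $L^{-2}\sum$ by $\int d^2k/(2\pi)^2$, with an error below $e^{-T}$.

Let ${\bf e}_\phi$ be the unit vector at the angle $\phi$, and put
$$
X_\tau=\ln|M_\tau{\bf e}_\phi|=\beta_\tau+\tau,\qquad Z_\tau=e^{-2X_\tau}\int_0^\tau e^{2X_{\tau'}}d\tau'.
$$
For each $\phi$ the process $\beta$ is a standard Brownian motion, and $dZ=d\tau-2Z\,d\beta$. Regard $\phi$ as an independent random angle with density $\pi^{-1}\sin^2\phi$ on $[0,2\pi)$. After the substitution $q=ke^{X_\tau}$, and with $t$ replaced by $\infty$, the integral becomes
$$
V(x)=2\Big\langle\int_0^\infty G\big(e^{x-X_\tau}|\cos\phi|,Z_\tau\big)\,d\tau\Big\rangle_\phi,\qquad
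G(z,Z)=\int e^{-2q^2Z}(1-\cos qz)\,\varrho(dq). \eqno{(10)}
$$
Let $H(Z)=\int e^{-2q^2Z}\varrho(dq)$. Directly, or after one integration by parts in $q$,
$$
0\le G\le C\min(1,z^2),\qquad |G-H|\le C/z,\qquad |z\,\partial_zG|+(1+Z)|\partial_ZG|\le C. \eqno{(11)}
$$
Late times are controlled by
$$
\big\langle\min(1,e^{2(x-X_\tau)})^m\big\rangle\le\langle e^{x-X_\tau}\rangle=e^{x-\tau/2},\qquad m\ge1. \eqno{(12)}
$$
Apply (12) with $x=T/8$ to the times $\tau>t$ and use Markov's inequality. Outside a set of strain histories of probability $Ce^{-cT}$ we obtain
$$
\big|\langle\Delta u_1^2\rangle_f-V(x)\big|\le Ce^{-cT}\quad\hbox{for all }x\le T/8. \eqno{(13)}
$$

We now show that, for $x\ge1$ and every $m\ge1$,
$$
\langle|V-2hx|^m\rangle\le Cx^{m/2},\qquad \langle(V-2hx)^2\rangle=4h^2\mu x+o(x). \eqno{(14)}
$$
In this argument $O(1)$ denotes a variable each of whose moments, over the strain and $\phi$, is bounded uniformly in $x$.

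Let $\sigma(b)$ be the first time at which $X$ reaches the level $b$, with $\sigma(b)=0$ for $b\le0$. The passage times through successive unit intervals are identically distributed and have all moments. Summing over these intervals gives $\int_0^{\sigma(b)}e^{X-b}d\tau=O(1)$, and likewise $Z_{\sigma(x)}=O(1)$.

Take $b=x+\ln|\cos\phi|$. Before $\sigma(b)$ we have $|G-H|\le Ce^{X-b}$. The time $\sigma(x)-\sigma(b)$ is $O(1)$. After $\sigma(x)$ the integral of $G$ is $O(1)$, by the strong Markov property and (12). Thus
$$
\int_0^\infty G\,d\tau=\int_0^{\sigma(x)}H(Z)\,d\tau+O(1).
$$

Write $\theta=1/(2Z)$, and define $F$ by $F(0)=0$ and $F'(Z)=h-J(\theta)$. From (4), $J'(\theta)=J(\theta)-H(Z)$. Hence $|F'|\le1$, $|J'|\le1$ and
$$
F'+2Z^2F''=h-H.
$$
It\^o's formula for $F(Z)$, together with $\sigma(x)=x-\beta_{\sigma(x)}$, gives
$$
\int_0^\infty G\,d\tau=hx-\int_0^{\sigma(x)}\psi(Z)\,d\beta+O(1),\qquad
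\psi=h+2ZF'=h-\frac{J(\theta)-h}{\theta}. \eqno{(15)}
$$
The function $\psi$ is bounded, so the Burkholder-Davis-Gundy inequality proves the first part of (14).

Replacing $\sigma(x)$ by $x$ in (15) produces an error of mean square $O(\sqrt x)$. For two angles $\phi,\phi'$ the covariance of the resulting stochastic integrals is
$$
\int_0^x\big\langle\psi(Z_\tau^\phi)\,\psi(Z_\tau^{\phi'})\cos2\vartheta_\tau\big\rangle\,d\tau, \eqno{(16)}
$$
where $\vartheta_\tau$ is the angle between $M_\tau{\bf e}_\phi$ and $M_\tau{\bf e}_{\phi'}$. Conservation of area gives $|\sin\vartheta|\le e^{-X^\phi-X^{\phi'}}\to0$.

To compare the two values of $Z$, write the first row of $M^\top M$ as $e^{2Y}(1,\xi)$. It\^o's formula and $\det M=1$ give
$$
dY=d\beta_1+d\tau,\qquad d\xi=2e^{-2Y}d\beta_2,\qquad
e^{2X^\phi}=e^{2Y}(\cos\phi+\xi\sin\phi)^2+e^{-2Y}\sin^2\phi, \eqno{(17)}
$$
with independent standard Brownian motions $\beta_1,\beta_2$. The process $\xi$ converges. Hence $X^\phi-Y$ has a finite limit for almost every $\phi$, and $Z^\phi/Z^{\phi'}\to1$.

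By time reversal, $Z_\tau$ converges in law to $\int_0^\infty e^{-2X}d\tau$. By Dufresne's identity \cite{duf}, this integral has the law of $1/(2\theta)$ with $\theta$ exponentially distributed of mean one. The integrand of (16) therefore tends to $\int e^{-\theta}\psi^2d\theta=h^2\mu$. Averaging over the two angles proves the second part of (14).

\section{Corrections of all orders}

We next prove that for every integer $n\ge1$ there is a polynomial $P_n$, of degree at most $n$, such that
$$
\langle V(x)^n\rangle=P_n(x)+O(e^{-cx}). \eqno{(18)}
$$
The idea is to lengthen the strain history at $n+1$ widely separated places and to show that the effects add. Call a variable {\it negligible} if each of its absolute moments is exponentially small in $x$.

Let $x$ be large, $a=x/(n+3)$ and $d_1,\dots,d_{n+1}\in[0,1]$. On the path $(\beta_1,\beta_2)$ denote by $[b]$ the point at which $Y$ first reaches the level $b$. For $i=1,\dots,n+1$ prepare an independent piece of path, stopped when its own $Y$ has risen by $d_i$.

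For a subset $D$ of the indices, splice the $i$th piece into the path at the point $[(i+1)a]$ for each $i\in D$. The marks $[b]$ move with the original path. By the strong Markov property each spliced path has the original law. Let $V_D$ be the functional (10) of this path, evaluated at $x_D=x+\sum_{i\in D}d_i$.

By (12), times beyond $3x$ contribute negligibly. Put $\delta=1/100$ and $\ell=\ln|\cos\phi+\xi_{[a]}\sin\phi|$. Note that $\ell$ does not depend on $D$. Outside a set of paths and angles of probability $Ce^{-cx}$, for all $D$ and all $\tau\le4x$,
$$
|Y_\tau-\tau|\le\delta a,\qquad |\xi_\tau|\le e^{3\delta a},\qquad
|\xi_\tau-\xi_{[a]}|\le e^{-a}\ \hbox{ after }[a],\qquad
\min(|\cos\phi|,e^\ell)\ge e^{-\delta a}.
$$
The first bound is a Gaussian estimate. It makes the quadratic variation of $\xi$ at most $e^{4\delta a}$ in total and at most $e^{-4a+8\delta a}$ after $[a]$, which gives the next two bounds. The last bound excludes an exponentially small set of angles.

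On this good set (17) gives $X_\tau\le\tau+5\delta a$ throughout, and $|X_\tau-Y_\tau-\ell|\le e^{-a/2}$ after $[a]$. This has two consequences. First, up to the mark $[x-a/2]$ the first argument of $G$ exceeds $e^{a/3}$, so that $G=H(Z)+O(e^{-a/3})$. Second, for $a\le b\le x$ and $\tau$ after $[b+a/4]$,
$$
Z_\tau=\big(1+O(e^{-a/2})\big)\int_{[b]}^{\tau}e^{2(Y_{\tau'}-Y_\tau)}d\tau'+O(e^{-a/4}). \eqno{(19)}
$$

Cut the time integral in (10) at the marks $[3a/2],[5a/2],\dots,[x-a/2]$. By (11) and (19), the pieces behave as follows, up to exponentially small errors.
\begin{itemize}
\item The initial piece does not depend on $D$.
\item The piece containing $[(i+1)a]$ depends on $D$ only through whether $i\in D$.
\item The final piece does not depend on $D$, because $x_D-Y$ and $\ell$ are the same there for all $D$.
\end{itemize}
The bad set contributes negligibly, by H\"older's inequality and (15). Therefore
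$$
V_D=V_\emptyset+\sum_{i\in D}(V_{\{i\}}-V_\emptyset)+\hbox{negligible}. \eqno{(20)}
$$

The $n$th power of the main part of (20) is a polynomial of degree $n$ in the $n+1$ indicators of $i\in D$. Its alternating sum over $D$ is thus zero. Hence the mixed difference of $\langle V(x)^n\rangle$ with steps $d_1,\dots,d_{n+1}$ is $O(e^{-cx})$, uniformly in the steps.

This implies (18). Indeed, suppose that all differences of order $j+1$ of a locally bounded function are $O(e^{-cx})$. Then its differences of order $j$ converge at the same rate. The limit is bounded and additive in each step, so it is a constant times $d_1\cdots d_j$. Subtracting a multiple of $x^j$ removes it. Repeating this for $j=n,\dots,0$ gives (18).

By (18), $\langle(V-2hx)^j\rangle$ equals a polynomial $\Pi_j(x)$ up to $O(e^{-cx})$. By (14), the degree of $\Pi_j$ is at most $j/2$. In particular $\Pi_1$ is a constant, which we call $2hx_0$, and $\Pi_2=4h^2\mu x+{\rm const}$.

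For $y\ge-1$, the Taylor polynomial of $(1+y)^{p/2}$ of degree $2n-1$ has an error at most $C(|y|^{2n}+|y|^{2n+p})$. Taking $y=V/(2hx)-1$ and using (14), we find
$$
\langle V^{p/2}\rangle=(2hx)^{p/2}\Big[\sum_{j=0}^{2n-1}\binom{p/2}{j}\frac{\Pi_j(x)}{(2hx)^j}+O(x^{-n})\Big]. \eqno{(21)}
$$
Collecting powers of $1/x$ defines the coefficients $a_{p,j}$. Only $\Pi_1$ and $\Pi_2$ contribute at the first order, and they give (7). For even $p$, Eq.~(18) shows that the series terminates with an exponentially small remainder.

\section{Local interactions}

The strain can amplify the energy of a perturbation by the factor $\|W\|^2$, which grows like $e^{2t}$. A worst-case estimate of the nonlinear term would therefore restrict $r/\eta$ to a power of $1/g$. We use (8) instead. Energy conservation in the linear theory goes back to \cite{nl,dlnz}, and a related mean energy balance is used for Euler flows with transport noise in \cite{cm}. Here (8) is applied to every term of a long expansion in $g$. Combining a high-order approximation with an energy estimate is a device known from \cite{gre}.

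A bar denotes the mean over the cell. Put $\|{\bf v}\|_m=\langle\overline{|{\bf v}|^m}\rangle_f^{1/m}$. By homogeneity this is also the norm at a single point. It depends only on the past of the strain. We shall prove that, outside a set of strain histories of probability $Cg^{1/4}$,
$$
\|{\bf u}(t)-g{\bf u}_1(t)\|_m\le C_m\,g^{5/4}\quad\hbox{for every }m\ge2. \eqno{(22)}
$$

{\it Energy balance.} Let the vorticity $\zeta$ of a solenoidal field ${\bf v}$ obey $\partial_t\hat\zeta_\kappa=-k^2\hat\zeta_\kappa-\widehat{({\rm curl\,div}\,Q)}_\kappa$ for a symmetric tensor $Q$. Since $\overline{|{\bf v}|^2}=\sum|\hat\zeta_\kappa|^2k^{-2}$, property (8) gives
$$
d\,\overline{|{\bf v}|^2}=d{\cal M}+2\big(\overline{\nabla{\bf v}:Q}-\overline{|\nabla{\bf v}|^2}\big)dt
\le d{\cal M}+\tfrac12\overline{|Q|^2}\,dt, \eqno{(23)}
$$
where ${\cal M}$ is a local martingale. The forcing in (3) adds another martingale and the term $g^2I\,dt$. Counting lattice points in a disc gives
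$$
I=L^{-2}\sum\chi(k)k^{-2}\le C(1+\|W\|/L)^2. \eqno{(24)}
$$
The energy is nonnegative. By localization and Fatou's lemma, ${\cal M}$ may therefore be dropped when we bound the mean energy at a bounded stopping time.

{\it Expansion.} For $n\ge2$ let ${\bf u}_n$ start from zero and solve the equation above with
$$
Q_n=\sum_{i+j=n}{\bf u}_i\otimes{\bf u}_j.
$$
At a given strain, ${\bf u}_n$ is a polynomial of degree at most $n$ in the Gaussian forcing. Hypercontractivity \cite[Theorem 5.10]{jan} states that such a polynomial satisfies $\|{\bf u}_n\|_m\le(m-1)^{n/2}\|{\bf u}_n\|_2$ for $m\ge2$. If $i+j=n$, then $2n/i-1\le(n/i)^2$, so
$$
\|{\bf u}_i\otimes{\bf u}_j\|_2\le\|{\bf u}_i\|_{2n/i}\|{\bf u}_j\|_{2n/j}
\le\frac{n^n}{i^ij^j}\,\|{\bf u}_i\|_2\|{\bf u}_j\|_2. \eqno{(25)}
$$

Put $N=\lceil T\rceil$ and $\rho_n=n^ng^{-(2n-1)/4}$. Let $t_*$ be the smaller of $t_0$ and the first time at which $\|{\bf u}_n\|_2=\rho_n$ for some $n\le N$. It is a stopping time of the strain alone. Before $t_*$, Eq.~(25) gives $\|Q_n\|_2\le ng^{1/4}\rho_n$. Using (23), and (24) for $n=1$, we get
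$$
\big\langle\|{\bf u}_n(t_*\wedge T)\|_2^2\big\rangle\le CTn^2g^{1/2}\rho_n^2,
$$
with $C$ independent of $n$. Markov's inequality then gives
$$
{\rm Prob}(t_*\le T)\le CTN^3g^{1/2}+Ce^{-cT}\le Cg^{1/4}. \eqno{(26)}
$$

Define the approximate solution and its residual stress by
$$
{\bf U}=\sum_{n=1}^Ng^n{\bf u}_n,\qquad R=\sum_{i,j\le N<i+j}g^{i+j}\,{\bf u}_i\otimes{\bf u}_j.
$$
Up to the time $t_*$ we have $\|g^n{\bf u}_n\|_m\le g^{1/4}(n\sqrt{mg})^n$. Since $N\le2g^{-1/16}$, summation and (25) give, for small $g$,
$$
\|{\bf U}-g{\bf u}_1\|_m\le C_mg^{5/4},\qquad
\|{\bf U}\|_{2N}\le CN^{1/2}g^{3/4},\qquad
\|R\|_2\le\sum_{n=N+1}^{2N}n(n\sqrt g)^n\le g^{N/4}. \eqno{(27)}
$$

{\it Remainder.} The field ${\bf v}={\bf u}-{\bf U}$ obeys (23) with
$$
Q={\bf v}\otimes{\bf v}+{\bf v}\otimes{\bf U}+{\bf U}\otimes{\bf v}+R.
$$
The first term does no work. Put $\Theta=4\int_0^t\sup_{\bf y}|{\bf U}|^2dt'$. The equality in (23) then yields
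$$
d\,\overline{|{\bf v}|^2}\le d{\cal M}+\overline{|{\bf v}|^2}\,d\Theta+\overline{|R|^2}\,dt. \eqno{(28)}
$$
We need two further bounds, both valid up to the time $t_*\wedge T$.

First, ${\bf U}$ contains only labels $\kappa\le CNe^{3T}$. The $N$th power of each of its components thus has at most $e^{CT}$ Fourier modes. The Cauchy-Schwarz inequality gives $\sup|{\bf U}|^{2N}\le e^{CT}\,\overline{|{\bf U}|^{2N}}$. By (27), $\langle\Theta^N\rangle_f^{1/N}\le CTNg^{3/2}\le g$. So at a given strain the probability of $\Theta>1$ is at most $g^N$.

Second, neither the strain nor the nonlinear term changes the enstrophy $\overline{\omega^2}$. By It\^o's formula each of its moments over the forcing is bounded by a power of $T$. Also $|\hat{\bf u}_\kappa|\le\|W\|\,|\hat\omega_\kappa|/\kappa$. Sobolev's inequality on the undeformed cell and (27) then give the crude bound
$$
\|{\bf v}\|_m\le C_me^{CT}. \eqno{(29)}
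$$

Multiply (28) by $e^{-\Theta}$ and average. On the event $\Theta>1$ use (29) and the Cauchy-Schwarz inequality. The result is
$$
\big\langle\|{\bf v}(t\wedge t_*)\|_2^2\big\rangle\le e\,\Big\langle\int_0^{t\wedge t_*}\|R\|_2^2\,dt'\Big\rangle+g^{N/2}e^{CT}. \eqno{(30)}
$$
By (27) the right-hand side is at most $g^{N/3}$ for small $g$.

Let ${\cal G}$ be the set of histories for which $t_*>T$, Eq.~(13) holds, and $\|{\bf v}(t)\|_2\le g^{N/12}$. By (26) and (30) its probability is at least $1-Cg^{1/4}$. On ${\cal G}$, interpolation with (29) gives
$$
\|{\bf v}\|_m\le\|{\bf v}\|_2^{1/(m-1)}\|{\bf v}\|_{2m}^{(m-2)/(m-1)}\le C_m\,g^{N/(12m)}e^{CT}\le C_m'\,g^2.
$$
Together with (27) this proves (22).

{\it Excluded histories.} We also bound the energy that lies outside ${\cal G}$. The calculation leading to (10), applied to the total energy, gives $\int{\cal N}k^{-2}d^2k/(2\pi)^2\le2t$ for every strain history. Hence $\|{\bf u}_1\|_2^2\le CT$ up to the time $t_0\wedge T$.

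We may therefore repeat the proof of (30) with ${\bf U}=g{\bf u}_1$, $R={\bf U}\otimes{\bf U}$ and $t_0$ in place of $t_*$. It gives
$$
\big\langle\|({\bf u}-g{\bf u}_1)(t\wedge t_0)\|_2^2\big\rangle\le Cg^4T^3.
$$
After $t_0$ apply the energy balance to ${\bf u}$ itself, for which the nonlinear term does no work. Since $\langle\|W_t\|^4\rangle\le Ce^{12t}$, Eq.~(24) gives $\langle I^2\rangle\le C$ for $\Lambda\ge3$. The event $t_0<t$ has probability at most $Ce^{-cT}$. Therefore
$$
\big\langle1_{{\cal G}^c}\|{\bf u}(t)\|_2^2\big\rangle\le
\big\langle1_{{\cal G}^c}\|{\bf u}(t\wedge t_0)\|_2^2\big\rangle+g^2\Big\langle1_{t_0<t}\int_0^tI\,dt'\Big\rangle
\le CTg^{9/4}=Cg^{2+3/16}. \eqno{(31)}
$$

\section{Extended Self-Similarity}

At a given strain $\Delta u_1$ is a centered Gaussian variable. Equations (13) and (22) therefore give, for every history in ${\cal G}$, every $p>0$ and $1\le x\le T/8$,
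$$
\langle|\Delta u|^p\rangle_f=g^p\Big[A_pV^{p/2}+O\big(g^c(1+V)^{p/2}\big)\Big]. \eqno{(32)}
$$
For $p\ge1$ this follows from Minkowski's inequality. For $p<1$ it follows from $\big||a+b|^p-|a|^p\big|\le|b|^p$.

By (14) and the Cauchy-Schwarz inequality, $\langle1_{{\cal G}^c}V^{p/2}\rangle\le Cg^{1/8}x^{p/2}$. Averaging (32) over ${\cal G}$ and inserting (21) gives (6), because $hg^2$ is $\varepsilon_*/s$ in our units. For $p\le2$, Eq.~(31) and H\"older's inequality show that the excluded histories contribute $O(g^{p+c})$. This completes the proof of the Theorem.

Equation (32) contains ESS. For each history in ${\cal G}$, at every separation in the stated range where $V\ge1$,
$$
\langle|\Delta u|^p\rangle_f=A_p\,\langle\Delta u^2\rangle_f^{p/2}\,\big[1+O(g^c)\big]. \eqno{(33)}
$$
By (14), $V$ deviates from the logarithmic law by a random relative amount of order $\sqrt{\mu/x}$. This deviation cancels in (33). Thus ESS is more accurate than the scaling law itself, and no matching condition at a crossover scale has to be imposed, as it was in \cite{ber}.

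After averaging over the strain, (6) and (7) give the first correction to ESS:
$$
\frac{S_p}{A_pS_2^{p/2}}=1+\frac{\mu\,p(p-2)}{8\ln(r/\eta)}+O(x^{-2}+g^c). \eqno{(34)}
$$
Suppose that the law $S_p\propto x^{\zeta_p}$ is fitted through the values at $x$ and $2x$, with $x$ large. The fitted exponents obey
$$
\frac{\zeta_p}{\zeta_2}=\frac p2-\frac{\mu\,p(p-2)}{16\,x\ln2}+O(x^{-2}+g^c). \eqno{(35)}
$$
This has the concave quadratic form of log-normal intermittency, although the limiting exponents are exactly $p/2$.

In the two-dimensional non-local regime, then, degenerate scaling and its corrections of all orders follow from the Navier-Stokes equations. The dynamics fixes the exponents and amplitudes, and local interactions leave them unchanged over an exponentially wide range of scales. The anomaly that a logarithmic fit would show in this regime is a finite-size effect of order $1/\ln(r/\eta)$.

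\begin{thebibliography}{99}
\bibitem{ben} R. Benzi, S. Ciliberto, R. Tripiccione, C. Baudet, F. Massaioli and S. Succi, Phys. Rev. E {\bf 48}, R29 (1993).
\bibitem{sb} K.R. Sreenivasan and A. Bershadskii, {\it Logarithmic scaling in the near-dissipation range of turbulence}, arXiv:nlin/0503046.
\bibitem{ber} A. Bershadskii, {\it Beyond scaling and locality in turbulence}, arXiv:nlin/0603070.
\bibitem{nl} S. Nazarenko and J.-P. Laval, J. Fluid Mech. {\bf 408}, 301 (2000).
\bibitem{dlnz} B. Dubrulle, J.-P. Laval, S. Nazarenko and O. Zaboronski, J. Fluid Mech. {\bf 520}, 1 (2004); arXiv:physics/0304035.
\bibitem{cfkl} M. Chertkov, G. Falkovich, I. Kolokolov and V. Lebedev, Phys. Rev. E {\bf 51}, 5609 (1995).
\bibitem{bf} E. Balkovsky and A. Fouxon, Phys. Rev. E {\bf 60}, 4164 (1999).
\bibitem{bbps} J. Bedrossian, A. Blumenthal and S. Punshon-Smith, {\it The Batchelor spectrum of passive scalar turbulence in stochastic fluid mechanics at fixed Reynolds number}, arXiv:1911.11014.
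\bibitem{lm} K.L. Liss and J.C. Mattingly, {\it The Batchelor spectrum for a deterministically driven passive scalar}, arXiv:2603.08904.
\bibitem{mow} P.S. Morfe, F. Otto and C. Wagner, {\it A critical drift-diffusion equation: intermittent behavior via geometric Brownian motion on SL(n)}, arXiv:2511.15473.
\bibitem{shear} {\it Correlations of fluctuations of two-dimensional flow forced by a random force on top of a shear flow}, arXiv:2403.03685.
\bibitem{bcpw} J. Bedrossian, M. Coti Zelati, S. Punshon-Smith and F. Weber, Arch. Ration. Mech. Anal. {\bf 237}, 103 (2020).
\bibitem{rog} R.S. Rogallo, NASA Technical Memorandum 81315 (1981).
\bibitem{duf} D. Dufresne, Scand. Actuar. J. {\bf 1990}, 39 (1990).
\bibitem{cm} M. Coghi and M. Maurelli, {\it Existence and uniqueness by Kraichnan noise for 2D Euler equations with unbounded vorticity}, arXiv:2308.03216.
\bibitem{gre} E. Grenier, Comm. Pure Appl. Math. {\bf 53}, 1067 (2000).
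\bibitem{jan} S. Janson, {\it Gaussian Hilbert Spaces} (Cambridge University Press, 1997).
\end{thebibliography}

\end{document}
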